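\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathscr F}
\newcommand{\cL}{\mathcal L}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[A short proof of quantum invariance]{A short proof of quantum invariance under non-smooth toric flops of the simplest type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chong and Lin proved that a non-smooth toric flop of the simplest type preserves big orbifold quantum cohomology, once analytic continuation is replaced by a \emph{regularization map}. We prove their theorem without computing the quantum products. After the coefficient fields of the two sides are glued along the regularization map, the two $I$-functions differ by a \emph{constant operator} whose value at $z=\infty$ is the correspondence. Invariance in \emph{all genera} follows.
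\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and contribution}
A flop usually changes the cup product. Lee, Lin and Wang \cite{LLW} showed that a simple flop of manifolds nevertheless preserves the quantum product, after analytic continuation in the extremal Novikov variable.

For orbifolds, analytic continuation gives less. Across a crepant toric wall it identifies the two quantum connections \cite{CIJ}, but the resulting isomorphism of algebras may depend on the Novikov variables; see \cite{CIT,Co} for examples. Chen, Chong and Lin \cite{CCL} obtained a constant isomorphism, preserving degrees and pairings, for the simplest toric flops with stabilizers of order two. Their idea is to correct analytic continuation by an element of a differential Galois group. Their proof computes quantum multiplication by divisors on both sides in terms of generalized Wronskians, shows that each coefficient lies in a Picard--Vessiot field, and matches the two tables case by case.

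We replace these three steps by a single comparison of $I$-functions, Proposition \ref{prop:U}. The only Gromov--Witten data that have to be matched by hand are the two lowest terms of the $I$-function in the fiber direction.

\subsection{Set-up}
Fix $p\ge1$ and $q\ge0$, and put
\[
m=p+q,\qquad n=2p+q,\qquad \vec b=(2)^{\times p}\times(1)^{\times q}.
\]
Let $(t_1,t_2)\in(\C^\times)^2$ act on $\C^n\times\C^m\times\C$ by $(u_i,v_j,e)\mapsto(t_1u_i,t_2^{b_j}v_j,t_1t_2e)$. The two sides are
\[
\X^+=[\{u\ne0,\ (v,e)\ne0\}/(\C^\times)^2],\qquad
\X^-=[\{v\ne0,\ (u,e)\ne0\}/(\C^\times)^2].
\]
They have dimension $n+m-1$. They agree away from $Z^+=\{v=0\}\cong\P^{n-1}$ and $Z^-=\{u=0\}\cong\P(\vec b)$, which have codimensions $m$ and $n$. Thus $\X^+\dashrightarrow\X^-$ is a flop exactly when $m\ge2$, which we assume. This is also assumed tacitly in \cite[\S4.2]{CCL}, where the age $p+q$ is taken to exceed $1$. For $(p,q)=(1,0)$ a divisor is contracted, $\X^-$ has only one Novikov variable, and the theorem cannot be formulated.

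On both sides let $x,w$ be the divisor classes of the characters $t_1,t_2$. Then $\xi=x+w$ is the class of the common divisor $\{e=0\}$, which misses $Z^\pm$, and $c_1(\X^\pm)=(n+1)\xi$. In the notation of \cite{CCL}, $x=h^+$ on $\X^+$ and $w=h^-$ on $\X^-$.

Both sides have a twisted sector $\P^{n-1}\times\P((2)^{\times p})$ in $\{e=0\}$, of age $(q+1)/2$, with fundamental class $y_\infty$. The only other twisted sector is $\P((2)^{\times p})\subset Z^-$, of age $m$, with fundamental class $y$. As $\C[x,w]$-modules, the groups $H^\pm=A^*_{\rm orb}(\X^\pm)_\C$ are \cite{BCS}
\begin{equation}\label{eq:H}
\begin{aligned}
H^+&=\frac{\C[x,w]}{(x^n,\xi w^m)}\oplus\frac{\C[x,w]}{(x^n,w^p)}\,y_\infty,\\
H^-&=\frac{\C[x,w]}{(w^m,\xi x^n)}\oplus\frac{\C[x,w]}{(x^n,w^p)}\,y_\infty\oplus\frac{\C[x,w]}{(\xi,w^p)}\,y.
\end{aligned}
\end{equation}
Each has dimension $n(n+1)$. Distinct sectors are orthogonal for the orbifold Poincar\'e pairing, and on one sector the pairing is integration.

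The common weighted blow-up $\varphi^\pm\colon\Y\to\X^\pm$ along $Z^\pm$ has two twisted sectors, both isomorphic to $\P^{n-1}\times\P((2)^{\times p})$. The first, $\Y_{1/2}$, maps by its two projections to $Z^+\subset\X^+$ and to the sector of $y$. The second, $\Y_\infty$, maps isomorphically to the sector of $y_\infty$ on each side. For $c=(c_0,\dots,c_{p-1})\in\C^p$, the correspondence of \cite{CCL}, with $c_\infty=1$, is
\begin{equation}\label{eq:cycle}
[\F_c]=[\Y]+(-1)^m\sum_{j=0}^{p-1}c_j\,h_+^{p-1-j}h_-^j\,[\Y_{1/2}]+[\Y_\infty],
\end{equation}
where $h_+=(\varphi^+)^*x$ and $h_-=(\varphi^-)^*w$. Pull-back, cup product and push-forward on the inertia stacks turn it into a linear map $\F=\F_c\colon H^+\to H^-$.

On both sides a curve class $d$ is recorded by $Q^{x\cdot d}s^{2\xi\cdot d}$. This builds in the change of Novikov variables of \cite{CCL}:
\[
Q=Q_1^+=(Q_1^-)^{-1},\qquad s=(Q_2^+)^{1/2}=(Q_1^-Q_2^-)^{1/2}.
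\]
Put $K^+=\C(\!(Q)\!)(\log Q)$, $K^-=\C(\!(Q^{-1/2})\!)(\log Q)$ and $\theta=Q\partial_Q$. The operator
\[
\cL=\theta^p-(-1)^q4^pQ\,(\theta+\tfrac12)^p
\]
has Frobenius bases $g_0^\pm,\dots,g_{p-1}^\pm\in K^\pm$ at $0$ and $\infty$. They are the unique solutions with
\begin{equation}\label{eq:g}
g_j^+\in\frac{(\log Q)^j}{j!}+Q\,\C[\![Q]\!][\log Q],\qquad
Q^{1/2}g_j^-\in\frac{(-\log Q)^j}{j!}+Q^{-1}\C[\![Q^{-1}]\!][\log Q].
\end{equation}
Let $F^\pm\subset K^\pm$ be the differential field that they generate over $\C(Q)$, and let $L^\pm=F^\pm(s)$.

\subsection{Main results}
Write $\gen{T_1,\dots,T_k}^\pm=\sum_d\gen{T_1,\dots,T_k}^{\X^\pm}_{0,k,d}\,Q^{x\cdot d}s^{2\xi\cdot d}$ for the genus zero $k$-point functions. The following is the main theorem of \cite{CCL}, with the definition of a quantum correspondence written out.

\begin{thm}\label{thm:main}
Suppose that $c_jc_{p-1-j}=(-1)^{p+q}$ for $0\le j\le p-1$. Then $(\phi_c,[\F_c])$ is a quantum correspondence, in the following sense.
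\begin{enumerate}
\item $\F$ is an isomorphism preserving degrees and the orbifold Poincar\'e pairing.
\item There is a differential field isomorphism $\phi_c\colon L^+\to L^-$ over $\C(Q,s)$ such that $\phi_c(g_j^+)=c_j^{-1}2^{-p}g_j^-$.
\item For $k\ge3$, all $k$-point functions of $\X^\pm$ lie in $L^\pm$, and
\[
\phi_c\gen{T_1,\dots,T_k}^+=\gen{\F T_1,\dots,\F T_k}^-.
\]
\item The map $\Phi=\F\otimes\phi_c\colon H^+\otimes L^+[\![\tau^\mu]\!]\to H^-\otimes L^-[\![\tau^\mu]\!]$, which fixes the coordinates of $\tau=\sum\tau^\mu T_\mu$, is an isomorphism of big quantum rings:
\[
\Phi(T\star_\tau T')=\Phi(T)\star_{\Phi(\tau)}\Phi(T').
\]
\end{enumerate}
\end{thm}

The proof takes place in the ring $R=K^+\otimes_{F^+}K^-$, formed by means of $\phi_c$. There we show that
\[
I^-=UI^+,\qquad U=\F+O(z^{-1})\ \text{ constant}.
\]
Generation by divisors and WDVV then make the $k$-point functions of the two sides equal in $R$. An element of $K^+$ can equal an element of $K^-$ in $R$ only if they lie in $F^\pm$ and correspond under $\phi_c$. So the field of definition needs no separate argument. The same device works in higher genus.

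\begin{thm}[= Theorem \ref{thm:genus}]
For $2g-2+k>0$, the genus $g$, $k$-point Gromov--Witten classes of $\X^\pm$ are defined over $L^\pm$ and correspond under $\Phi$.
\end{thm}

We use no result of \cite{CCL}. Apart from the foundations of Gromov--Witten theory and of Picard--Vessiot theory, Theorem \ref{thm:main} rests on two published results, both also used there: the mirror theorem \cite{CCIT}, here only in its non-extended form, and a theorem of Beukers and Heckman \cite{BH}. Higher genus also needs Teleman's theorem \cite{Te}.

Several ideas are borrowed. The cycle \eqref{eq:cycle}, the map $\phi_c$, and its construction from an invariant bilinear form in Section \ref{sec:reg} are due to \cite{CCL}. The principle that a constant operator without positive powers of $z$ identifies quantum products comes from \cite{CIT,CR}. The induction on the number of points is the reconstruction argument of \cite{KM,Ro}. Tensor products of differential fields are a standard tool of Picard--Vessiot theory \cite{PS}. The passage to higher genus through semisimplicity follows \cite{ILLW,CCL}. Our contribution is the construction of $U$ over $R$, together with a direct proof of generation by divisors for these flops.

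\subsection{Scope and future direction}
We do not rederive the closed formulas for quantum products in \cite{CCL}, which are not part of the main theorem. Nor do we assert that the fields $L^\pm$ are minimal, as is stated in \cite[\S4.3]{CCL}. For $p\ge2$ they are not, since $g_1^\pm$ contains a logarithm and the $k$-point functions do not. It would be interesting to construct $U$ for general weights, where a mirror map can appear.

\section{Preliminary}

\subsection{Gromov--Witten theory and the quantum differential equation}
We follow the conventions of \cite{AGV,Ts}. By the dimension axiom the $k$-point functions are polynomials in $s$. They lie in $\C[\![Q]\!][s]$ for $\X^+$ and in $\C(\!(Q^{-1/2})\!)[s]$ for $\X^-$. The big quantum product is defined by
\begin{equation}\label{eq:big}
(T_1\star_\tau T_2,T_3)=\sum_{l\ge0}\frac1{l!}\gen{T_1,T_2,T_3,\tau^{\otimes l}},
\end{equation}
and $\star$ denotes its value at $\tau=0$. The product $\star$ is graded if $\deg Q=0$ and $\deg s=(n+1)/2$. We give a further variable $z$ degree $1$, and logarithms degree $0$.

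From now on $D$ is one of $x,w,\xi$. Put
\[
\theta_x=\theta,\quad\theta_\xi=\tfrac12s\partial_s,\quad\theta_w=\theta_\xi-\theta_x,\qquad
\hat D=z\theta_D,\qquad\nabla_D=\hat D+D\star{}.
\]
The divisor equation reads $\gen{D,T_1,\dots,T_k}=\theta_D\gen{T_1,\dots,T_k}$ for $k\ge3$.

The inverse of the fundamental solution of the quantum differential equation \cite[\S2.3]{Ir} is an operator $S=S^\pm\in\operatorname{End}(H^\pm)\otimes K^\pm[s,\log s][\![z^{-1}]\!]$ with
\begin{equation}\label{eq:S}
S=\operatorname{id}+O(z^{-1}),\qquad\hat D\circ S=S\circ\nabla_D.
\end{equation}
The small $J$-function is $J=S1$. Let $P$ be a polynomial in $\hat x,\hat w,z$ with coefficients in any differential ring containing $K^\pm[s]$. Then $PJ=S\,P(\nabla)1$. Consequently, for $T$ independent of $z$,
\begin{equation}\label{eq:principle}
PJ=T+O(z^{-1})\quad\Longrightarrow\quad P(\nabla)1=T\ \text{ and }\ PJ=ST.
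\end{equation}
Indeed, $P(\nabla)1=S^{-1}PJ=T+O(z^{-1})$ is a polynomial in $z$.

\subsection{Mirror theorem}
For a divisor class $A$ and $a\in\frac12\Z$, let
\[
[A]_a=\frac{\prod_{\rho\in a+\Z,\ \rho\le0}(A+\rho z)}{\prod_{\rho\in a+\Z,\ \rho\le a}(A+\rho z)}.
\]
The $I$-functions of the two sides are given by one formula:
\begin{equation}\label{eq:I}
I^\pm=Q^{x/z}s^{2\xi/z}\sum_{d_1,d_2\in\frac12\Z}Q^{d_1}s^{2(d_1+d_2)}\,
[x]_{d_1}^n\,[2w]_{2d_2}^p\,[w]_{d_2}^q\,[\xi]_{d_1+d_2}\,\mathbf 1_{d_1,d_2}.
\end{equation}
Here $\mathbf 1_{d_1,d_2}$ is $1$, $y_\infty$, $y$ or $0$ according as $(d_1,d_2)$ is congruent to $(0,0)$, $(0,\frac12)$, $(\frac12,\frac12)$ or $(\frac12,0)$ modulo $\Z^2$. On $\X^+$ we read $y$ as $0$.

If $a$ is a negative integer, then $A$ divides $[A]_a$. By \eqref{eq:H}, a nonzero term of \eqref{eq:I} therefore has $d_1+d_2\ge0$, with $d_1\ge0$ on $\X^+$ and $d_2\ge0$ on $\X^-$. So the sum runs over the Mori cone. For the same reason, a nonzero $y_\infty$-term has $d_1,d_2\ge0$. Write
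\[
I^\pm=s^{2\xi/z}\sum_{r\ge0}s^rI_r^\pm,\qquad I_r^\pm\in H^\pm\otimes K^\pm[z^{\pm1}].
\]

\begin{lm}\label{lm:I}
The following hold on both sides.
\begin{enumerate}
\item $I_r$ is homogeneous of degree $-r(n+1)/2$. In particular $I_r=O(z^{-r(n+1)/2})$.
\item $I_0$ has no $y_\infty$-component, $I_0=Q^{x/z}+O(z^{-m})$, and $\xi I_0=\xi Q^{x/z}$.
\item $I_1=2^{-p}Q^{x/z}(w+\frac z2)^{-m}(\xi+\frac z2)^{-1}y_\infty$.
\item With $\Pi(X)=4^pX^m(X-\frac z2)^p$, we have the Picard--Fuchs equations
\begin{equation}\label{eq:PF}
\hat x^nI=Q\,\Pi(\hat w)I,\qquad\hat\xi\,\hat x^nI=Qs^2I,\qquad\hat\xi\,\Pi(\hat w)I=s^2I.
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
(1) The factor $[A]_a$ has degree $-\lceil a\rceil$, and the age of $\mathbf 1_{d_1,d_2}$ is the sum of $\lceil a\rceil-a$ over all factors.

(2) Consider a nonzero term with $d_1+d_2=0$ and $d_1\ne0$. On $\X^+$ it is a multiple of $w^m$. On $\X^-$ it is a multiple of $x^n$ or of $y$. These classes have degree at least $m$ and are killed by $\xi$.

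(3) Only $(d_1,d_2)=(0,\frac12)$ contributes.

(4) The operators $\hat x$ and $\hat w$ multiply the $(d_1,d_2)$-term by $x+d_1z$ and $w+d_2z$. Now use $(A+az)[A]_a=[A]_{a-1}$ and $\Pi(X)=(2X)^p(2X-z)^pX^q$.
\end{proof}

The mirror theorem \cite[Theorem 31, Corollary 32]{CCIT} says that $-zI^\pm(-z)$ lies on Givental's Lagrangian cone of $\X^\pm$. In particular, $I^\pm=J^\pm$ as soon as $I^\pm=Q^{x/z}s^{2\xi/z}(1+O(z^{-2}))$. This condition holds by (1) and (2), because $m\ge2$ and $n\ge3$. Hence
\[
I^\pm=J^\pm=S^\pm1.
\]

\section{Generation by divisors}

We need generation only on $\X^+$. Let $\mathcal D$ be the ring of differential operators generated by $\hat x$ and $\hat w$ over $\C[\![Q]\!][s^{\pm1},z]$.

\begin{prop}\label{prop:gen}
For every $T\in H^+$ there is $P_T\in\mathcal D$ with $P_T(\nabla)1=T$, that is, $P_TI^+=S^+T$. In particular, $x$ and $w$ generate the algebra $(H^+\otimes\C[\![Q]\!][s^{\pm1}],\star)$.
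\end{prop}

\begin{proof}
Apply $\hat\xi\hat w^m$ to $I^+$ and use Lemma \ref{lm:I}. The term $r=0$ gives $\xi w^mQ^{x/z}s^{2\xi/z}=0$. The term $r=1$ gives $2^{-p}s\,Q^{x/z}s^{2\xi/z}y_\infty$. The terms $r\ge2$ give $O(z^{m-n})$, and $m<n$. By \eqref{eq:principle},
\[
y_\infty=2^ps^{-1}\nabla_\xi\nabla_w^m1.
\]

Choose a basis $\{T_\mu\}$ of $H^+$ consisting of monomials $x^iw^j$ and $x^iw^jy_\infty$. Let $\tilde T_\mu$ be the corresponding elements $\nabla_x^i\nabla_w^j1$ and $\nabla_x^i\nabla_w^jy_\infty$. Each is of the form $P(\nabla)1$ with $P\in\mathcal D$. Write $\tilde T_\mu=\sum_\nu M_{\mu\nu}T_\nu$. The entry $M_{\mu\nu}\in\C[\![Q]\!][s,z]$ is homogeneous of degree $\deg T_\mu-\deg T_\nu$, so $\det M$ has degree $0$ and lies in $\C[\![Q]\!]$. Modulo $(Q,s,z)$, the operator $\nabla_D$ is cup product with $D$, so $M$ is the identity there. Hence $\det M$ is a unit, and inverting $M$ gives $P_T$. The last assertion follows on setting $z=0$.
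\end{proof}

\section{Non-smooth toric flops of the simplest type}

From now on $c_jc_{p-1-j}=(-1)^m$ for all $j$.

\subsection{Correspondence}
For $T\in H^+$, write $\sum_{i<n}\lambda_i(T)x^i$ for the restriction of the untwisted part of $T$ to $Z^+=\P^{n-1}$. Note that $\lambda_i(\xi T)=0$.

\begin{lm}\label{lm:F}
The map $\F$ commutes with $\xi$. It fixes $1$, $x$, $w$, and all classes $\xi P(x,w)$ and $P(x,w)y_\infty$ with $P$ a polynomial. The $y$-component of $\F T$ is
\begin{equation}\label{eq:Fy}
(-1)^m\sum_{j<p}c_j\,\lambda_{m+j}(T)\,w^jy.
\end{equation}
Moreover, Theorem \ref{thm:main}(1) holds.
\end{lm}

\begin{proof}
The last term of \eqref{eq:cycle} is the identity on the sector of $y_\infty$. The middle term gives \eqref{eq:Fy}, by integration over $\P^{n-1}$. The first term is $(\varphi^-)_*(\varphi^+)^*$. It commutes with $\xi$ by the projection formula. For $i<n$ it sends $x^i$ to $x^i$, since this is true away from $Z^-$, which has codimension $n$. As $\xi y=0$, $m\ge2$, and $\xi x^n=0$ on both sides, the stated formulas follow. They also show that $\F$ preserves degrees.

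The pairing is clearly preserved on the sector of $y_\infty$. The untwisted part of $H^+$ is spanned by the classes $\xi P(x,w)$ and $x^i$ with $i<n$. A pairing with $\xi P(x,w)$ is the same integral over $\{e=0\}$ on both sides. It remains to consider $(x^i,x^j)$ with $i,j<n$ and $i+j=n+m-1$, which forces $i,j\ge m$. On $\X^+$ this pairing is $0$. On $\X^-$ we have $x^n=[Z^-]$ and $x|_{Z^-}=-w$, so
\[
(\F x^i,\F x^j)=\int_{\P(\vec b)}(-w)^{m-1}+c_{i-m}c_{j-m}\int_{\P((2)^{\times p})}w^{p-1}
=\frac{(-1)^{m-1}+(-1)^m}{2^p}=0.
\]
Thus $\F$ is an isometry. It is bijective because $\dim H^+=\dim H^-$.
\end{proof}

\subsection{Regularization map}\label{sec:reg}
We use the following result of Beukers and Heckman \cite[\S3 and Theorem 6.5]{BH}. Let $\Gamma$ be the monodromy group of
\[
\prod_{j=1}^p(\theta+\beta_j-1)-Q\prod_{j=1}^p(\theta+\alpha_j).
\]
Suppose that the multisets $\{\exp(2\pi i\alpha_j)\}$ and $\{\exp(2\pi i\beta_j)\}$ are disjoint and that each is stable under inversion. Then $\Gamma$ is irreducible. Suppose further that $\Gamma$ is infinite modulo scalars and primitive, meaning that it permutes the summands of no nontrivial direct sum decomposition. Then its Zariski closure is the full symplectic or orthogonal group of a nondegenerate form.

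\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put
\[
\{f,g\}=\sum_{l=0}^{p-1}(-1)^l\,\theta^{p-1-l}f\cdot\theta^lg,\qquad
B(f,g)=\{f,g\}-(-1)^q4^p\{Q^{1/2}f,Q^{1/2}g\}.
\]
The expression $B$ is a differential polynomial over $\C[Q]$. Telescoping gives $\theta\{f,g\}=g\,\theta^pf-(-1)^pf\,\theta^pg$, and hence $\theta B(f,g)=g\,\cL f-(-1)^pf\,\cL g$. So $B$ takes constant values on solutions of $\cL$, and every differential isomorphism over $\C(Q)$ preserves these values. Taking the coefficient of $Q^0(\log Q)^0$ and using \eqref{eq:g}, we find
\[
B(g_i^+,g_j^+)=(-1)^j\delta_{i+j,p-1},\qquad
B(g_i^-,g_j^-)=(-1)^m4^p\,(-1)^j\delta_{i+j,p-1}.
\]
Thus $g_j^+\mapsto c_j^{-1}2^{-p}g_j^-$ is an isometry of solution spaces. Analytic continuation from $0$ to $\infty$ gives a differential isomorphism $F^+\to F^-$, and hence another isometry. It therefore suffices to show that every isometry of the solution space belongs to the differential Galois group $G$ of $\cL$. We then extend $\phi_c$ by $s\mapsto s$.

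For $p=1$ we have $g_0^+=(1-(-1)^q4Q)^{-1/2}$, so $G=\{\pm1\}$. Let $p\ge2$. After rescaling $Q$, the operator $\cL$ is hypergeometric with $\alpha_j=\frac12$ and $\beta_j=1$. Every positive power of the monodromy at $0$ is a single unipotent Jordan block. Such a power is not scalar, and it cannot preserve each summand of a nontrivial decomposition. So $\Gamma$ is infinite modulo scalars and primitive. Its Zariski closure is then the isometry group of a form, which is proportional to $B$ by Schur's lemma. This closure is contained in $G$.
\end{proof}

\subsection{Comparison of the $I$-functions}
We first locate the Frobenius bases inside $I_0^\pm$. By homogeneity there are $f_i^+\in K^+$ $(0\le i<n)$ and $f_j^-\in K^-$ $(0\le j<p)$ with
\[
\lambda_i(I_0^+)=z^{-i}f_i^+,\qquad
(\text{$y$-component of }I_0^-)=\sum_{j<p}z^{-m-j}f_j^-\,w^jy.
\]

\begin{lm}\label{lm:f}
The $f_i^+$ form a basis of solutions of the order $n$ operator $\cL\theta^m$. We have $\theta^mf_i^+=0$ for $i<m$, and
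\[
\theta^mf_{m+j}^+=g_j^+,\qquad(-\theta)^mf_j^-=2^{-p}g_j^-\qquad(0\le j<p).
\]
\end{lm}

\begin{proof}
On functions of $Q$ alone we have $\hat w=-z\theta$, so that
\begin{equation}\label{eq:ext}
\hat x^n-Q\,\Pi(\hat w)=z^n\cL\theta^m.
\end{equation}
The first equation of \eqref{eq:PF} holds for $s^{2\xi/z}I_0^\pm$, and $\xi$ vanishes on $Z^\pm$. So $\cL\theta^m$ kills all $f_i^+$ and $f_j^-$.

By \eqref{eq:I}, the leading term of $I_0^+$ at $Q=0$ is $Q^{x/z}$. Hence $f_i^+$ has leading term $(\log Q)^i/i!$, and these $n$ functions are independent. The leading term of the $y$-component of $I_0^-$ at $Q=\infty$ comes from $(d_1,d_2)=(-\frac12,\frac12)$. It is $2^{-p}Q^{-1/2-w/z}(w+\frac z2)^{-m}y$, and $(-z\theta)^m$ takes it to $2^{-p}Q^{-1/2-w/z}y$. The formulas follow, since solutions of $\cL$ are determined by their leading terms as in \eqref{eq:g}.
\end{proof}

Now make $K^-$ an $F^+$-algebra through $\phi_c$, and put
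\[
R=K^+\otimes_{F^+}K^-.
\]
Since $\phi_c$ commutes with $\theta$, the derivation $\theta\otimes1+1\otimes\theta$ is defined on $R$. We call it $\theta$ again and let $C=\ker\theta$ be its ring of constants. We regard $K^\pm$ as subrings of $R$. By construction,
\begin{equation}\label{eq:glue}
2^{-p}g_j^-=c_j\,g_j^+\quad\text{in }R.
\end{equation}
The two copies of $\log Q$ differ by the constant $\kappa=\log Q\otimes1-1\otimes\log Q\in C$.

\begin{lm}\label{lm:R}
The ring $R$ has the following properties.
\begin{enumerate}
\item If $a^+\in K^+$ and $a^-\in K^-$ are equal in $R$, then $a^\pm\in F^\pm$ and $\phi_c(a^+)=a^-$.
\item If a linear differential equation over $\C(Q)$ has a full basis of solutions in $K^+$, then this is a $C$-basis of its solutions in $R$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Choose an $F^-$-linear projection $\pi\colon K^-\to F^-$. Applying $\operatorname{id}\otimes\pi$ to $a^+\otimes1=1\otimes a^-$ gives $a^+=\phi_c^{-1}(\pi a^-)\in F^+$. Then $1\otimes(\phi_c(a^+)-a^-)=0$, so $\phi_c(a^+)=a^-$.

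(2) Write the equation as a first order system. The Wronskian matrix $W$ of the basis is invertible over $K^+$, and $\theta(W^{-1}Y)=0$ for every solution vector $Y$ over $R$.
\end{proof}

\begin{prop}\label{prop:U}
There is $U\in\operatorname{Hom}(H^+,H^-)\otimes C[z^{-1}]$ such that $U=\F+O(z^{-1})$ and $I^-=UI^+$.
\end{prop}

\begin{proof}
It is enough to prove this for $\tilde I=\exp(\kappa x/z)I^-$ in place of $I^-$. The series $\tilde I$ is just $I^-$ written with the same logarithm as $I^+$, so Lemma \ref{lm:I} applies to it.

\emph{Step 1: the term $r=0$.} Let $E=\tilde I_0-\F I_0^+$. Lemmas \ref{lm:I}(2) and \ref{lm:F} give $\xi E=0$. Hence
\[
E=s^{2\xi/z}\tilde I_0-\F(s^{2\xi/z}I_0^+)
\]
satisfies the first equation of \eqref{eq:PF}, which by \eqref{eq:ext} reads $\cL\theta^mE=0$. By Lemmas \ref{lm:f} and \ref{lm:R}(2),
\[
E=\sum_{i<n}z^{-i}f_i^+\,N_i
\]
for unique $N_i\in H^-\otimes C[z^{\pm1}]$. By uniqueness, $N_i$ is killed by $\xi$, has no $y_\infty$-component, and is homogeneous of degree $i$. Define
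\[
U(T)=\F T+\sum_{i<n}\lambda_i(T)\,N_i.
\]
Then $U$ commutes with $\xi$, and $UI_0^+=\tilde I_0$.

\emph{Step 2: $N_i=O(z^{-1})$.} By homogeneity, we must show that $N_i$ involves no class of orbifold degree at most $i$. By \eqref{eq:H}, multiplication by $\xi$ is injective on untwisted classes of $\X^-$ of degree less than $n$. So only the classes $w^jy$, of degree $m+j$, need attention. Let $a_{i,j}z^{i-m-j}$, with $a_{i,j}\in C$, be the coefficient of $w^jy$ in $N_i$. We need $a_{i,j}=0$ for $i\ge m+j$.

By \eqref{eq:Fy} and $xy=-wy$, the coefficient of $z^{-m-j}w^jy$ in $E$ is
\[
\sum_{i<n}a_{i,j}f_i^+=\sum_{l\le j}\frac{(-\kappa)^{j-l}}{(j-l)!}\,f_l^--(-1)^mc_jf_{m+j}^+.
\]
Apply $(-\theta)^m$, and use Lemma \ref{lm:f} and \eqref{eq:glue}. The term $l=j$ becomes $c_jg_j^+$ and cancels the last term. What remains is
\[
(-1)^m\sum_{l<p}a_{m+l,j}\,g_l^+=\sum_{l<j}\frac{(-\kappa)^{j-l}}{(j-l)!}\,c_l\,g_l^+.
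\]
The $g_l^+$ are independent over $C$ by Lemma \ref{lm:R}(2). Hence $a_{m+l,j}=0$ for $l\ge j$, as required.

\emph{Step 3: the terms $r\ge1$.} Lemma \ref{lm:I}(3) gives $UI_1^+=\F I_1^+=\tilde I_1$. Therefore
\[
\tilde I-UI^+=s^{2\xi/z}\sum_{r\ge2}s^rE_r,\qquad E_r\in H^-\otimes R[z^{\pm1}].
\]
This series satisfies \eqref{eq:PF}, because $U$ is constant. Suppose that it is nonzero, and take the least $r$ with $E_r\ne0$. On this term $\hat\xi$ acts by $\xi+rz/2$, which is invertible. So the last two equations of \eqref{eq:PF} give
\[
\hat x^nE_r=0,\qquad\Pi\bigl(\tfrac{rz}2+\xi-\hat x\bigr)E_r=0.
\]
By the first, a power of $\xi-\hat x$ kills $E_r$. Since $r\ge2$, the value $\Pi(rz/2)$ is a nonzero scalar times $z^n$. The second equation then forces $E_r=0$, a contradiction.
\end{proof}

\subsection{Quantum invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
We work over $R[s^{\pm1}]$. Let $T\in H^+$. Since $U$ is constant, it commutes with the operator $P_T$ of Proposition \ref{prop:gen}. Thus
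\[
P_TI^-=UP_TI^+=US^+T=\F T+O(z^{-1}).
\]
By \eqref{eq:principle} the left side equals $S^-\F T$. Hence $S^-\F=US^+$. Applying $\hat D$ and using \eqref{eq:S} gives $S^-(D\star\F T)=US^+(D\star T)=S^-\F(D\star T)$, so
\begin{equation}\label{eq:div}
D\star\F T=\F(D\star T).
\end{equation}

For $k\ge3$ consider the symmetric $R[s^{\pm1}]$-multilinear form
\[
\Delta_k(T_1,\dots,T_k)=\gen{T_1,\dots,T_k}^+-\gen{\F T_1,\dots,\F T_k}^-.
\]
We show by induction on $k$ that $\Delta_k=0$. First, $\Delta_k$ vanishes when one argument is $1$ or $D$. For $k=3$ this follows from Lemma \ref{lm:F} and \eqref{eq:div}. For $k>3$ it follows from the fundamental class axiom, the divisor equation and $\Delta_{k-1}=0$.

Let $\beta$ be a list of $k-3$ classes, and let $\{T_\mu\}$, $\{T^\mu\}$ be dual bases. The WDVV equation says that
\[
\sum_{\beta=\beta'\sqcup\beta''}\sum_\mu\gen{D,\alpha_1,\beta',T_\mu}\gen{T^\mu,\alpha_2,\alpha_3,\beta''}
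\]
is symmetric in $\alpha_1$ and $\alpha_2$. Take this sum on $\X^+$, and subtract the sum on $\X^-$ with $\F$ applied to all classes. Recall that $\F$ takes dual bases to dual bases. In each term with $\beta'\ne\emptyset$, both factors agree on the two sides: the first contains $D$ and has at most $k$ insertions, and the second has fewer than $k$. By \eqref{eq:div}, the terms with $\beta'=\emptyset$ leave $\Delta_k(D\star\alpha_1,\alpha_2,\alpha_3,\beta)$. Therefore
\[
\Delta_k(D\star\alpha_1,\alpha_2,\alpha_3,\beta)=\Delta_k(\alpha_1,D\star\alpha_2,\alpha_3,\beta).
\]
Divisors generate by Proposition \ref{prop:gen}, so $\Delta_k(\alpha_1,\alpha_2,\alpha_3,\beta)=\Delta_k(1,\alpha_1\star\alpha_2,\alpha_3,\beta)=0$.

Lemma \ref{lm:R}(1), applied to the coefficient of each power of $s$, turns $\Delta_k=0$ into assertion (3). Assertion (4) follows from (1), (3) and the definition \eqref{eq:big}.
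\end{proof}

\section{Higher-genus invariance}

For $2g-2+k>0$, let
\[
\Omega^\pm_{g,k}(T_1,\dots,T_k)\in H^*(\overline{\mathcal M}_{g,k},\Q)\otimes_\Q K^\pm[s]
\]
be the Gromov--Witten class of $\X^\pm$, summed over curve classes. These classes form a cohomological field theory with flat unit. It is homogeneous for the Euler field $(n+1)\xi+\sum_\mu(1-\deg T_\mu)\tau^\mu T_\mu$. Teleman's theorem \cite[Theorem 1]{Te} says that a semisimple homogeneous cohomological field theory with flat unit over $\C$ is determined by its genus zero Frobenius manifold, including the Euler field.

\begin{thm}\label{thm:genus}
For $2g-2+k>0$, the classes $\Omega_{g,k}^\pm$ have coefficients in $L^\pm$, and
\[
\phi_c\,\Omega^+_{g,k}(T_1,\dots,T_k)=\Omega^-_{g,k}(\F T_1,\dots,\F T_k).
\]
In particular, $\Phi$ identifies all primary and ancestor invariants in this range.
\end{thm}

\begin{proof}
By Lemma \ref{lm:R}(1), it suffices to show that $\F$ identifies the two theories over $R[s^{\pm1}]$. This ring is reduced, since $R$ is a tensor product of fields of characteristic zero. So it suffices to compare them over the algebraic closure $\Bbbk$ of the residue field at each prime ideal. The field $\Bbbk$ has the cardinality of the continuum. It is therefore abstractly isomorphic to $\C$, and Teleman's theorem applies over it. By Theorem \ref{thm:main}, $\F$ identifies the two Frobenius manifolds and their Euler fields. Only semisimplicity remains to be checked.

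By \eqref{eq:S}, the equations \eqref{eq:PF} hold with $\nabla_D$ in place of $\hat D$ and $1$ in place of $I^+$. Set $z=0$ and use Proposition \ref{prop:gen}. This shows that $(H^+\otimes\Bbbk,\star)$ is a quotient of
\[
\Bbbk[x,w]/(\xi x^n-Qs^2,\ 4^p\xi w^n-s^2).
\]
The Jacobian of the two relations is $4^pn(n+1)\xi^2(xw)^{n-1}$, a unit in this algebra. So the algebra is \'etale over $\Bbbk$, and its quotient is semisimple.

The last assertion follows by integrating against pull-backs of monomials in $\psi$-classes under forgetful maps.
\end{proof}

\end{document}
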